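\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\hyp}[1]{\textbf{H#1}}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal{L}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
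\newtheorem*{notation}{Notation}

\begin{document}

\title{Asymptotic normality of the recursive conditional geometric median with large steps and a first inverse moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The averaged stochastic gradient estimator of the conditional geometric median in a Hilbert space, due to Cardot, C\'enac and Zitt, is considered with steps of order $n^{-\gamma}$ and bandwidths of order $n^{-h}$. It is shown to be asymptotically normal around its expectation in the whole range $0<h<\gamma<1$, when the conditional law is weakly continuous and inverse distances are locally uniformly integrable. The same limit is obtained under a first inverse moment condition at the median alone, which lets atoms accumulate there. For a smoothness $\beta\le1$, this second result covers every bounded compactly supported kernel, every $h\ge(2\beta+1)^{-1}$ and every $\gamma\in(h,1)$. An expansion of the bias then gives sharp conditions for centering at the median itself, as well as the limit law at the optimal bandwidth and at the critical step size.
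\end{abstract}

\section{Introduction}

Curves and other high-dimensional observations often arrive as a stream, together with a covariate, and in such volume that they can neither be stored nor screened for outliers. A robust summary of a variable $Y$ with values in a Hilbert space $H$ is its geometric median,
\[
m=\argmin_{z\in H}\ \E\left[\nrm{Y-z}-\nrm{Y}\right],
\]
which is unique unless the law of $Y$ is carried by a line \citep{Kem87}. The empirical median is asymptotically normal as soon as $\E\nrm{Y-m}^{-1}<\infty$ \citep{Rom22}. The median can also be estimated in one pass, by a stochastic gradient algorithm averaged as in \cite{PJ92}. This approach is analyzed in \cite{CCZ13}, \cite{God16} and \cite{CCG17}, under uniform bounds on inverse moments.

\medskip

\cite{CCZ12} added kernel weights to this algorithm in order to estimate the median of $Y$ given $X=x$; see \cite{MPS09} for the analogous estimator of a real regression function. With steps of order $n^{-\gamma}$ and bandwidths of order $n^{-h}$, their main theorem gives the asymptotic normality of the averaged estimator when
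\begin{equation}\label{eq:old}
\gamma<1,\qquad 2\gamma-h>1,\qquad \gamma+\beta h>1,\qquad h>(2\beta+1)^{-1}.
\end{equation}
It assumes that the density of $X$ is $\beta$-H\"older, that the conditional law is $\beta$-H\"older for the quadratic Wasserstein distance, and that
\begin{equation}\label{eq:oldmoment}
\sup_{z\in H,\ x'\in\R}\E\left[\nrm{Y-z}^{-2}\mid X=x'\right]<\infty .
\end{equation}
To our knowledge this is still the best central limit theorem for this estimator. Condition \eqref{eq:oldmoment} rules out every law with an atom and, as one sees by integrating over $z$, every law on $\R^2$. Condition \eqref{eq:old} rules out the optimal bandwidth and all slowly decreasing steps.

\medskip

Large steps have been studied for other recursions. For Lipschitz recursions with steps $n^{-\gamma}$, $0<\gamma<1$, \cite{LM24} prove convergence and moment bounds, and they identify the limiting covariance of the average in the linear case. With constant steps, the average fluctuates around a biased value: see \cite{DDB20} for smooth losses and \cite{WLWW26} for quantile regression. It is also known that averaging may lose its usual rate when the Hessian is not Lipschitz \citep[Section 2.2]{ROOT24}. These results do not cover the conditional median, whose update is discontinuous and has weights of growing variance.

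\medskip

We treat the fluctuations and the bias separately. The fluctuations have the same Gaussian limit for all $0<h<\gamma<1$, under a much weaker condition than \eqref{eq:oldmoment}. They keep this limit under a first inverse moment condition at the median alone, with side conditions that hold automatically if $\beta\le1$ and $h\ge(2\beta+1)^{-1}$. The inequalities $2\gamma-h>1$ and $h>(2\beta+1)^{-1}$ turn out to concern only the bias, which we compute.

In this generality the linearization error may be much larger than the standard deviation of the estimator. We show that its average is nearly deterministic, because the algorithm forgets its past. Two copies of the algorithm fed with the same data can only move apart when a step jumps over the new observation. The main part of the proof shows that such steps are rare, even among atoms, by using the two-dimensional spread of the iterates and the randomness of the kernel weights.

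\medskip

Section~\ref{sec:main} contains the assumptions and the results. Section~\ref{sec:ex} applies them to location models and shows that the conditions for centering at the median are sharp. All proofs are in Section~\ref{sec:proofs}.

\section{Notation, assumptions and main results}\label{sec:main}

Let $H$ be a separable real Hilbert space and let $(X_n,Y_n)_{n\ge1}$ be independent copies of $(X,Y)\in\R\times H$. The covariate has a density $p$, and $\mu_{x'}$ is a fixed version of the law of $Y$ given $X=x'$. We fix a point $x$ and call $m$ the geometric median of $\mu_x$. Put
\[
D(z,y)=\frac{y-z}{\nrm{y-z}},\qquad D(z,z)=0,\qquad R=\nrm{Y-m},\qquad U=D(m,Y).
\]
The tuning parameters are
\begin{equation}\label{eq:range}
\gamma_n=c_\gamma n^{-\gamma},\qquad h_n=c_hn^{-h},\qquad \eta_n=\gamma_n/h_n,\qquad\text{with } 0<h<\gamma<1,
\end{equation}
where $c_\gamma,c_h>0$ are arbitrary. Condition \eqref{eq:range} is in force in all our statements. From a deterministic $Z_1$, the estimators of \cite{CCZ12} are
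\begin{equation}\label{eq:algo}
Z_{n+1}=Z_n+W_nD(Z_n,Y_{n+1}),\qquad W_n=\eta_nK\Big(\frac{X_{n+1}-x}{h_n}\Big),\qquad \Zbar_n=\frac1n\sum_{k=1}^nZ_k .
\end{equation}
The mean gradient at bandwidth $t$ is $\Phi_t(z)=-\E\left[t^{-1}K((X-x)/t)D(z,Y)\right]$.

Our three basic assumptions are the following, with the convention $1/0=\infty$.
\begin{itemize}
\item[\hyp{1}.] The law $\mu_x$ is not carried by a line, and $\E[R^{-1}\mid X=x]<\infty$.
\item[\hyp{2}.] The density $p$ is positive and continuous at $x$, and $\mu_{x'}\to\mu_x$ weakly as $x'\to x$.
\item[\hyp{3}.] The kernel $K$ is a bounded probability density vanishing outside $[-r_K,r_K]$.
\end{itemize}
The mass that the neighboring laws $\mu_{x'}$ put near $m$ will be controlled in one of two ways.
\begin{itemize}
\item[\hyp{4}.] Inverse distances are locally uniformly integrable:
\[
\lim_{\rho\to0}\ \sup_{|x'-x|\le\rho,\ \nrm{z-m}\le\rho}\E\left[\nrm{Y-z}^{-1}\ind{\nrm{Y-z}\le\rho}\mid X=x'\right]=0 .
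\]
\item[\hyp{5}.] There are $\beta>0$, $a\in[0,1]$ and a nondecreasing $F:[0,1]\to[0,\infty)$ such that $\nrm{\Phi_t(m)}=O(t^\beta)$ as $t\to0$, $\int_0^1F(r)r^{-2-a}dr<\infty$ and, uniformly in $r\in[0,1]$,
\[
\PP(R\le r\mid X=x')\le F(r)+o(|x'-x|^\beta)\qquad\text{as }x'\to x.
\]
\end{itemize}

\begin{rem}\label{rem:hyp}
No positive moment of $Y$ is needed. Assumption \hyp{4} holds in $\R^d$, $d\ge2$, if the conditional densities are uniformly bounded near $(x,m)$. Assumption \hyp{5} is an inverse moment condition of order $1+a$ at the single point $m$; its weakest form is $a=0$. Its condition on $\Phi_t$ holds with $\beta=2$ if $K$ is even and $x'\mapsto p(x')\E[U\mid X=x']$ is twice differentiable at $x$. We check in Section~\ref{sec:assumptions} that the hypotheses of Theorem 2.3 of \cite{CCZ12} imply \hyp{1}--\hyp{5}, with their $\beta$ and every $a<1$.
\end{rem}

\begin{defn}
The kernel is \emph{nowhere flat} if there are $C>0$ and $\kappa\in(0,1]$ such that $\Leb\{u:|K(u)-s|\le\delta s\}\le C\delta^\kappa$ for all $s>0$ and $0<\delta\le1/2$.
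\end{defn}
The Epanechnikov, triangular and biweight kernels are nowhere flat. The uniform kernel is not.

We begin with consistency, for which no summability condition is required.

\begin{prop}\label{prop:as}
Under \hyp{1}--\hyp{3}, $Z_n\to m$ almost surely. If moreover $\nrm{\Phi_t(m)}=O(t^\beta)$, then $\E\nrm{Z_n-m}^{2q}\le C_q(\eta_n+h_n^{2\beta})^q$ for every integer $q\ge1$.
\end{prop}

The condition $h<\gamma$ cannot be dropped. If $\gamma\le h<1$, the Borel--Cantelli lemma gives $c>0$ and infinitely many $n$ with $W_n\ge c$ and $\nrm{Y_{n+1}-m}\ge c$, so $Z_n$ does not converge to $m$.

To state the main result, define
\begin{gather*}
\Gamma=p(x)\,\E\Big[\frac{I-U\otimes U}{R}\Bigm| X=x\Big],\qquad
\Sigma=p(x)\Big(\int K^2\Big)\E[U\otimes U\mid X=x],\\
V=\frac1{1+h}\Gamma^{-1}\Sigma\Gamma^{-1},\qquad
\xi_k=\frac1{h_k}K\Big(\frac{X_{k+1}-x}{h_k}\Big)D(m,Y_{k+1})+\Phi_{h_k}(m).
\end{gather*}
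The moment in \hyp{1} is the one that defines $\Gamma$, and $\Gamma$ is invertible by Lemma~\ref{lem:nondeg}. The factor $p(x)$ in $\Gamma$ is missing from the statement in the 2012 preprint of Cardot et al.; it is needed for $\Gamma$ to be the Hessian of their criterion. The $\xi_k$ are independent and centered.

\begin{thm}\label{thm:clt}
Assume \hyp{1}--\hyp{3} and one of the following:
\begin{itemize}
\item[(i)] \hyp{4} holds;
\item[(ii)] \hyp{5} holds with $a=0$, $h(1+2\beta)\ge\gamma$, and either $\gamma>1/3$ or $K$ is nowhere flat.
\end{itemize}
Then
\begin{equation}\label{eq:linrep}
nh_n\,\E\Big\|\Zbar_n-\E\Zbar_n-\frac1n\sum_{k=1}^n\Gamma^{-1}\xi_k\Big\|^2\longrightarrow0 .
\end{equation}
Moreover $nh_n\E\nrm{\Zbar_n-\E\Zbar_n}^2\to\Tr V$ and
\[
\sqrt{nh_n}\left(\Zbar_n-\E\Zbar_n\right)\cvl\mathcal N(0,V).
\]
\end{thm}

\begin{rem}
Case (i) covers all of \eqref{eq:range} and needs no rate in the continuity of $p$ or $\mu_{x'}$. In case (ii), the inequality $h(1+2\beta)\ge\gamma$ says that $h_n^\beta$ does not exceed the order $\sqrt{\eta_n}$ of the fluctuations of a single iterate. If $\beta\le1$ and $h\ge(2\beta+1)^{-1}$, both this inequality and $\gamma>1/3$ hold for every $\gamma\in(h,1)$. We do not know whether (ii) remains true for a kernel with a flat part when $\gamma\le1/3$. As in \eqref{eq:old}, the value $\gamma=1$ is not considered.
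\end{rem}

We turn to the bias. Let $\Lambda=\int_0^\infty e^{-t\Gamma}\Sigma e^{-t\Gamma}dt$, so that $\Gamma\Lambda+\Lambda\Gamma=\Sigma$. When \hyp{5} holds with $a=1$, the portmanteau theorem gives $\E[R^{-2}\mid X=x]<\infty$, and we set
\[
B_2=\frac{p(x)}2\,\E\left[\frac{(\Tr\Lambda-3\scal{U,\Lambda U})U+2\Lambda U}{R^2}\Bigm| X=x\right].
\]
When $a<1$ we set $B_2=0$.

\begin{thm}\label{thm:bias}
Under \hyp{1}--\hyp{3} and \hyp{5},
\[
\E\Zbar_n-m=-\Gamma^{-1}\left(\frac1n\sum_{k=1}^n\Phi_{h_k}(m)+\frac{\eta_n}{1-\gamma+h}B_2\right)+o\left(h_n^\beta+\eta_n^{(1+a)/2}\right).
\]
\end{thm}

We write $B_1=\lim_{t\to0}t^{-\beta}\Phi_t(m)$ when this limit exists.

\begin{cor}\label{cor:m}
Assume \hyp{1}--\hyp{3} and \hyp{5}.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{eq:centering}
h\ge(2\beta+1)^{-1},\qquad(1+a)(\gamma-h)\ge1-h,
\end{equation}
and, if $h=(2\beta+1)^{-1}$, that $B_1$ exists. Then
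\[
\sqrt{nh_n}\left(\Zbar_n-m\right)\cvl\mathcal N(b,V),\qquad nh_n\E\nrm{\Zbar_n-m}^2\to\nrm b^2+\Tr V,
\]
where
\[
b=-\Gamma^{-1}\left(\ind{\{h=(2\beta+1)^{-1}\}}\frac{c_h^{\beta+1/2}}{1-\beta h}B_1+\ind{\{2\gamma-h=1\}}\frac{c_\gamma c_h^{-1/2}}{1-\gamma+h}B_2\right).
\]
\item Suppose that $a=1$, that \hyp{4} holds, and that $B_1$ exists and is linearly independent of $B_2\neq0$. If \eqref{eq:centering} fails, then $\sqrt{nh_n}\nrm{\Zbar_n-m}\to\infty$ in probability.
\end{enumerate}
\end{cor}

If \eqref{eq:old} holds, then \eqref{eq:centering} holds for some $a<1$ and $b=0$. The first part therefore contains the central limit theorem of \cite{CCZ12}. It also reaches the rate $n^{-\beta/(2\beta+1)}$, which \eqref{eq:old} excludes. By conditioning, the convergence in law extends to any random $Z_1$ independent of $(X_n,Y_n)_{n\ge2}$.

\section{Examples}\label{sec:ex}

In this section $K$ satisfies \hyp{3}, and $p$ is positive and continuous at $x$.

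\subsection{Location models}

Let
\begin{equation}\label{eq:loc}
Y=f(X)+\sigma(X)\zeta,\qquad\nrm{f(x')-f(x)}\le C|x'-x|^\beta,
\end{equation}
where $\sigma$ is a real function, positive and continuous at $x$. The error $\zeta$ is independent of $X$, is not carried by a line, and has median $0$. If $\E\nrm\zeta^{-1-a}<\infty$, then \hyp{1}, \hyp{2} and \hyp{5} hold (Section~\ref{sec:assumptions}). Thus case (ii) of Theorem~\ref{thm:clt} only asks that $\E\nrm{\zeta}^{-1}<\infty$, and $\zeta$ may be discrete.

For symmetric errors, the second inequality in \eqref{eq:centering} can be removed.

\begin{prop}\label{prop:sym}
In \eqref{eq:loc}, suppose that $\sigma\equiv1$, that $\zeta$ and $-\zeta$ have the same law, and that $\sup_z\E\nrm{\zeta-z}^{-q}<\infty$ for some $q>1$. Then $\sqrt{nh_n}(\Zbar_n-m)$ converges in law to $\mathcal N(0,V)$ whenever $(2\beta+1)^{-1}<h<\gamma<1$.
\end{prop}

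A centered Gaussian error of rank at least two qualifies, with $q=3/2$, by projection on a plane. In particular, for the Brownian motion conditioned on its integral that is simulated in \cite{CCZ12}, the central limit theorem around $m$ holds for all $1/3<h<\gamma<1$.

\subsection{Sharpness of the conditions for centering at the median}

Let $(e_1,e_2)$ be the canonical basis of $\R^2$. Take $Y=|X-x|^\beta e_2+\zeta$, with $\zeta$ independent of $X$ and uniform on $\{e_1/2,-e_1,e_2,-e_2\}$. Then \hyp{1}--\hyp{5} hold with $a=1$, the operators $\Gamma$, $\Sigma$, $\Lambda$ are diagonal and positive definite, and
\[
B_1=-\Big(\int|u|^\beta K(u)du\Big)\Gamma e_2,\qquad B_2=\tfrac38p(x)\Lambda_{22}\,e_1 .
\]
By Corollary~\ref{cor:m}, $\sqrt{nh_n}(\Zbar_n-m)$ has a centered Gaussian limit if and only if $h>(2\beta+1)^{-1}$ and $2\gamma-h>1$. The threshold on $\gamma$ is also sharp for every $a<1$.

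\begin{prop}\label{prop:sharp}
Let $0\le a<1$ and $(1+a)(\gamma-h)<1-h$. Suppose that $\gamma>1/3$ or that $K$ is nowhere flat. There is a variable $Y\in\R^2$, independent of $X$ and satisfying \hyp{1} and \hyp{5} with this $a$ and every $\beta$, for which $\sqrt{nh_n}\nrm{\Zbar_n-m}\to\infty$ in probability.
\end{prop}

With $a=0$, this shows that $\E\Zbar_n$ cannot be replaced by $m$ in case (ii) of Theorem~\ref{thm:clt}, whatever the exponents.

\section{Proofs}\label{sec:proofs}

\begin{notation}
The constants $c,C>0$ may change from line to line and do not depend on the time indices. We write $\nrm\cdot_2$ for the norm of $L^2(\PP)$, $B(z,r)$ for a closed ball, $R_y=\nrm{y-m}$, $g_k=\Phi_{h_k}$, and $\CF_k=\sigma(X_j,Y_j,\ j\le k)$. A quantity is \emph{negligible} if it is $O(k^{-s})$ for every $s$.
\end{notation}

We often use the lemma of \cite{Chu54}: if $u_k\ge0$ and $u_{k+1}\le(1-c\gamma_k)u_k+\gamma_kv_k$ for large $k$, with $v_k=O(k^{-s})$ and $s\ge0$, then $u_k=O(k^{-s})$, and likewise with $o$ in place of $O$. It follows by comparison with multiples of $k^{-s}$, because $k^{-s}-(k+1)^{-s}=o(\gamma_kk^{-s})$ when $\gamma<1$.

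\subsection{Unit vectors and the assumptions}\label{sec:assumptions}

The second inequality in \eqref{eq:mono} below is that of \cite{DW64}.

\begin{lem}\label{lem:geo}
For $z,z',y\in H$, let $d=\nrm{z-z'}$, $r=\nrm{y-z}$, $r'=\nrm{y-z'}$, $u=D(z,y)$ and $u'=D(z',y)$. Then
\begin{gather}
\scal{z-z',u'-u}\ge\tfrac12(r+r')\nrm{u-u'}^2,\qquad(r+r')\nrm{u-u'}\le2d,\label{eq:mono}\\
r'^2\nrm{u-u'}^2\ge d^2-\scal{z-z',u}^2.\label{eq:transv}
\end{gather}
For $w\ge0$, the distance $d_+=\nrm{(z+wu)-(z'+wu')}$ satisfies
\begin{equation}\label{eq:onestep}
d_+^2\le d^2-w(r+r'-w)\nrm{u-u'}^2,\qquad d_+\le d+2w\min(1,d/r),
\end{equation}
where the minimum is read as $1$ if $r=0$.
\end{lem}

\begin{proof}
We have $z-z'=r'u'-ru$. Hence the first inequality in \eqref{eq:mono} is an equality when $r,r'>0$, and is immediate otherwise. The second follows by the Cauchy--Schwarz inequality. Since $z-z'=r'(u'-u)+(r'-r)u$, the distance from $z-z'$ to $\R u$ is at most $r'\nrm{u-u'}$, which is \eqref{eq:transv}. For \eqref{eq:onestep}, expand $d_+^2$ or use the triangle inequality, and apply \eqref{eq:mono}.
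\end{proof}

Separating the cases $r\ge s$ and $r<s$, we deduce that for all $s>0$ and $t\in H$,
\begin{equation}\label{eq:soft}
\nrm{D(z+t,y)-D(z,y)}\le4\,\frac{\nrm t+s}{r+s}.
\end{equation}
For $r>0$, put
\[
J(z,y)=\frac{I-u\otimes u}r,\qquad\Theta(z,y,t)=\frac{(\nrm t^2-3\scal{u,t}^2)u+2\scal{u,t}t}{2r^2}.
\]
Taylor's formula when $\nrm t\le r/2$, and the triangle inequality otherwise, give for all $t$
\begin{equation}\label{eq:taylor}
\begin{aligned}
\nrm{D(z,y)-D(z+t,y)-J(z,y)t}&\le C\nrm t^2/r^2,\\
\nrm{D(z,y)-D(z+t,y)-J(z,y)t-\Theta(z,y,t)}&\le C\nrm t^3/r^3 .
\end{aligned}
\end{equation}

We now justify Remark~\ref{rem:hyp}. The hypotheses of \cite{CCZ12} include the condition on lines in \hyp{1} and imply \hyp{2} and \hyp{3}. The bound \eqref{eq:oldmoment} gives the moment in \hyp{1}, assumption \hyp{4}, and the small ball bound of \hyp{5} with $F(r)=Cr^2$. As $\mu_x$ has no atom at $m$, we have $\E[U\mid X=x]=0$. For any coupling $(Y_x,Y_{x'})$ of $\mu_x$ and $\mu_{x'}$, \eqref{eq:mono} then yields
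\[
\nrm{\E D(m,Y_{x'})}\le2\,\E\frac{\nrm{Y_x-Y_{x'}}}{\nrm{Y_x-m}}\le C\nrm{Y_x-Y_{x'}}_2 .
\]
The Wasserstein condition therefore gives $\nrm{\Phi_t(m)}=O(t^\beta)$.

In the model \eqref{eq:loc}, $m=f(x)$, and \hyp{1} and \hyp{2} are clear. Let $x'$ be close to $x$, let $s=|x'-x|^\beta$, and let $F_0$ be the distribution function of $\nrm\zeta$. Comparing $D(m,Y)$ with $D(f(x'),Y)$ by \eqref{eq:mono} gives $\nrm{\E[U\mid X=x']}\le Cs\,\E\nrm\zeta^{-1}$. Moreover $\PP(R\le r\mid X=x')\le F_0(Cr)+F_0(Cs)$, and $F_0(s)=o(s)$. This proves \hyp{5}.

\subsection{First properties of the mean step}

From now on \hyp{1}--\hyp{3} are assumed. Define finite measures on $H$ by
\[
\nu_k=\int K(u)p(x+h_ku)\mu_{x+h_ku}\,du,\qquad\tilde\nu_k=\int K^2(u)p(x+h_ku)\mu_{x+h_ku}\,du,
\]
so that
\[
\E[W_k\varphi(Y_{k+1})]=\gamma_k\int\varphi\,d\nu_k,\qquad\E[W_k^2\varphi(Y_{k+1})]=\gamma_k\eta_k\int\varphi\,d\tilde\nu_k,\qquad g_k(z)=-\int D(z,\cdot)\,d\nu_k .
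\]
By \hyp{2}, $\nu_k\to p(x)\mu_x$ and $\tilde\nu_k\to p(x)(\int K^2)\mu_x$ weakly. Let $\varphi(z,y)$ be measurable with values in a separable Banach space, bounded for $z$ near $m$, and continuous at $(m,y)$ for $\mu_x$-almost every $y$. Skorokhod's representation and dominated convergence give
\begin{equation}\label{eq:weak}
\int\varphi(z,y)\,\nu_k(dy)\longrightarrow p(x)\int\varphi(m,y)\,\mu_x(dy)\qquad\text{as }k\to\infty,\ z\to m,
\end{equation}
and similarly for $\tilde\nu_k$. Whenever an integral is cut at a fixed value of $R_y$, we choose a sphere that $\mu_x$ does not charge. In particular,
\begin{equation}\label{eq:cov}
g_k(m)\to0,\qquad h_k\E[\xi_k\otimes\xi_k]\to\Sigma\quad\text{in trace norm}.
\end{equation}

\begin{lem}\label{lem:nondeg}
There are an annulus $\CA=\{y:\rho_1\le R_y\le\rho_2\}$ and a ball $\CB=B(m,\rho_0)$, with $0<\rho_0\le\min(1,\rho_1/2)$, such that for large $k$, all $z\in\CB$, all $z'\in H$ and all unit vectors $v$,
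\begin{gather}
\int_\CA\left(1-\scal{v,D(z,y)}^2\right)\nu_k(dy)\ge c,\label{eq:nondeg}\\
\scal{z-z',g_k(z)-g_k(z')}\ge c\,\frac{\nrm{z-z'}^2}{1+\nrm{z-z'}}.\label{eq:strong}
\end{gather}
Moreover $\Gamma\ge cI$, and $\Sigma$ has rank at least two.
\end{lem}

\begin{proof}
The operator $S=\E[U\otimes U\mid X=x]$ has trace one. It has rank at least two by \hyp{1}, so its operator norm is less than one. Choose $\CA$ with $\mu_x(\CA)>\nrm S$. Then
\[
\E[(I-U\otimes U)\ind{Y\in\CA}\mid X=x]\ge(\mu_x(\CA)-\nrm S)I .
\]
This gives $\Gamma\ge cI$ and, by \eqref{eq:weak} in operator norm, \eqref{eq:nondeg}. Now write $z-z'=dv$ with $\nrm v=1$. By \eqref{eq:mono} and \eqref{eq:transv}, the left side of \eqref{eq:strong} is at least
\[
\frac{d^2}2\int_\CA\frac{1-\scal{v,D(z,y)}^2}{\nrm{y-z'}}\,\nu_k(dy),
\]
where the integrand is taken to be $0$ at $y=z'$, a point at which its numerator vanishes. Finally $\nrm{y-z'}\le\rho_2+\rho_0+d$ on $\CA$.
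\end{proof}

Under \hyp{5}, we have $\nu_k(B(m,r))\le CF(r)+o(h_k^\beta)$ uniformly in $r\le1$. Since $F$ is monotone,
\[
\mathcal I(\rho):=F(\rho)\rho^{-1-a}+\int_0^\rho F(r)r^{-2-a}dr\longrightarrow0\qquad\text{as }\rho\to0 .
\]
For $0<s\le\rho\le1$ and $j=1,2$, Fubini's theorem gives
\[
\int_{R_y\le\rho}\frac{\nu_k(dy)}{\max(R_y,s)^j}=\frac{\nu_k(B(m,\rho))}{\rho^j}+j\int_s^\rho\frac{\nu_k(B(m,r))}{r^{j+1}}\,dr .
\]
Therefore, uniformly in $s$ and $\rho$,
\begin{equation}\label{eq:parts}
\begin{aligned}
\int_{R_y\le\rho}\frac{\nu_k(dy)}{\max(R_y,s)}&\le C\mathcal I(\rho)+\frac{o(h_k^\beta)}s,\\
\int_{R_y\le\rho}\frac{s^2\,\nu_k(dy)}{\max(R_y,s)^2}&\le C\mathcal I(\rho)s^{1+a}+o(h_k^\beta).
\end{aligned}
\end{equation}

\subsection{Almost sure convergence and moments}

We compare the algorithm with its noiseless version. Fix a large $k_0$, let $z_k=m$ for $k\le k_0$, and let $z_{k+1}=z_k-\gamma_kg_k(z_k)$ for $k\ge k_0$. As long as $z_k\in\CB$, \eqref{eq:strong} and Young's inequality give
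\[
\nrm{z_{k+1}-m}^2\le(1-c\gamma_k)\nrm{z_k-m}^2+C\gamma_k\left(\nrm{g_k(m)}^2+\gamma_k\right).
\]
If $k_0$ is large enough, induction shows that $z_k$ stays in $\CB$. By Chung's lemma,
\begin{equation}\label{eq:zk}
z_k\to m,\qquad\text{and}\qquad\nrm{z_k-m}\le C(h_k^\beta+\sqrt{\gamma_k})\quad\text{if }\nrm{\Phi_t(m)}=O(t^\beta).
\end{equation}
Let $(Z^{(i)}_k)_{k\ge i}$ follow the recursion \eqref{eq:algo}, with the same data, from $Z_i^{(i)}=z_i$. This process is independent of $\CF_i$.

\begin{lem}\label{lem:moments}
For every integer $q\ge1$ and all $i\le k$,
\[
\E\nrm{Z_k-z_k}^{2q}+\E\nrm{Z^{(i)}_k-z_k}^{2q}\le C_q\eta_k^q .
\]
\end{lem}

\begin{proof}
Let $T_k$ be either difference. For large $k$, its increment is bounded by $C\eta_k$, has conditional second moment at most $C\gamma_k\eta_k$, and has conditional mean $-\gamma_k(g_k(z_k+T_k)-g_k(z_k))$.

As in \cite{GP23}, we use the product of a power and an exponential as a Lyapunov function. Let $\phi(t)=(1+\nrm t^2)^{1/2}$ and $\psi(t)=\nrm t^{2q}e^{\phi(t)}$. Then
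\[
\nabla\psi(t)=\psi(t)\Big(\frac{2q}{\nrm t^2}+\frac1{\phi(t)}\Big)t,\qquad\nrm{\nabla^2\psi(t)}\le C\left(\nrm t^{2q}+\nrm t^{2q-2}\right)e^{\phi(t)} .
\]
Since $2q+\nrm t^2/\phi(t)\ge1+\nrm t$, Taylor's formula and \eqref{eq:strong} give
\[
\E[\psi(T_{k+1})\mid\CF_k]\le(1-c\gamma_k)\psi(T_k)+C\gamma_k\eta_k\left(\nrm{T_k}^{2q}+\nrm{T_k}^{2q-2}+\eta_k^{2q-2}\right)e^{\phi(T_k)} .
\]
Fix a large $M$. If $\nrm{T_k}^2\ge M\eta_k$ and $k$ is large, the last term is at most $c\gamma_k\psi(T_k)/2$. Otherwise it is at most $C\gamma_k\eta_k^q$. Hence, from a rank that does not depend on $i$,
\[
\E\psi(T_{k+1})\le(1-c\gamma_k/2)\E\psi(T_k)+C\gamma_k\eta_k^q .
\]
From some fixed rank on, every large multiple of $\eta_k^q$ satisfies the reverse inequality. Up to that rank $T_k$ is bounded by a constant, and $T_i=0$ for the restarted process. Induction concludes the proof.
\end{proof}

Proposition~\ref{prop:as} follows from Lemma~\ref{lem:moments} and \eqref{eq:zk}. For almost sure convergence, take $q(\gamma-h)>1$ and apply the Borel--Cantelli lemma.

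\subsection{Linearization of a single iterate}

Let $L_k=0$ for $k\le k_0$ and $L_{k+1}=(I-\gamma_k\Gamma)L_k+\gamma_k\xi_k$ for $k\ge k_0$. Put $\Delta_k=Z_k-z_k-L_k$.

\begin{lem}\label{lem:lin}
We have $\E[L_k\otimes L_k]=\eta_k\Lambda+o(\eta_k)$ in trace norm. If \hyp{4} holds, or if \hyp{5} holds and $h(1+2\beta)\ge\gamma$, then $\nrm{\Delta_k}_2=o(\sqrt{\eta_k})$.
\end{lem}

\begin{proof}
Let $E_k=\E[L_k\otimes L_k]-\eta_k\Lambda$. By \eqref{eq:cov} and $\Gamma\Lambda+\Lambda\Gamma=\Sigma$,
\[
E_{k+1}=(I-\gamma_k\Gamma)E_k(I-\gamma_k\Gamma)+o(\gamma_k\eta_k)
\]
in trace norm. Chung's lemma gives the first claim.

For the second claim, we first check that
\begin{equation}\label{eq:sb}
\lim_{\rho\to0}\limsup_{k\to\infty}\int_{R_y\le\rho}\frac{\nu_k(dy)}{\nrm{y-z_k}+\sqrt{\eta_k}}=0 .
\end{equation}
Under \hyp{4} this holds because $z_k\to m$. In the other case $h_k^\beta\le C\sqrt{\eta_k}$, so $\nrm{z_k-m}\le C\sqrt{\eta_k}$ by \eqref{eq:zk}. The denominator is then at least $c\max(R_y,\sqrt{\eta_k})$, and \eqref{eq:parts} applies.

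Let $\mathcal R_k(t)=g_k(z_k+t)-g_k(z_k)-\Gamma t$. Using \eqref{eq:soft} where $R_y\le\rho$ and \eqref{eq:taylor} where $R_y>\rho$, we get for large $k$
\begin{align*}
\nrm{\mathcal R_k(t)}\le{}&4(\nrm t+\sqrt{\eta_k})\int_{R_y\le\rho}\frac{\nu_k(dy)}{\nrm{y-z_k}+\sqrt{\eta_k}}\\
&+\nrm t\,\Big\|\int_{R_y>\rho}J(z_k,y)\nu_k(dy)-\Gamma\Big\|+\frac{C\nrm t^2}{\rho^2}.
\end{align*}
Take $t=Z_k-z_k$, let $k\to\infty$ and then $\rho\to0$. By Lemma~\ref{lem:moments}, \eqref{eq:sb}, \eqref{eq:weak} and \hyp{1}, we obtain $\nrm{\mathcal R_k(Z_k-z_k)}_2=o(\sqrt{\eta_k})$. Now
\[
\Delta_{k+1}=(I-\gamma_k\Gamma)\Delta_k-\gamma_k\mathcal R_k(Z_k-z_k)+\xi'_k,
\]
where $\xi_k'$ is $W_k(D(Z_k,Y_{k+1})-D(m,Y_{k+1}))$ minus its conditional mean given $\CF_k$. By \eqref{eq:weak}, Proposition~\ref{prop:as} and dominated convergence,
\[
\E\nrm{\xi'_k}^2\le\gamma_k\eta_k\,\E\int\nrm{D(Z_k,y)-D(m,y)}^2\tilde\nu_k(dy)=o(\gamma_k\eta_k).
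\]
Thus $\E\nrm{\Delta_{k+1}}^2\le(1-c\gamma_k)\E\nrm{\Delta_k}^2+o(\gamma_k\eta_k)$, and Chung's lemma applies.
\end{proof}

\subsection{The algorithm forgets its past}

Since $\sqrt{\eta_k}$ is much larger than $(kh_k)^{-1/2}$, Lemma~\ref{lem:lin} is not enough to control the average of the $\Delta_k$. The next result supplies the missing decorrelation. Put
\[
\ell_k=\left\lceil(\ln k)^5/\gamma_k\right\rceil=o(k),\qquad\theta_{i,k}=\nrm{\E[Z_k\mid\CF_i]-\E Z_k}_2 .
\]

\begin{prop}\label{prop:forget}
Under the assumptions of Theorem~\ref{thm:clt}, for large $k$,
\begin{align}
\theta_{i,k}&\le C\sqrt{\eta_k}\,e^{-c\gamma_k(k-i)}+C\eta_k\qquad(k-\ell_k\le i\le k),\label{eq:F1}\\
\theta_{k-\ell_k,k}&=o\left((kh_k)^{-1/2}\right).\label{eq:F2}
\end{align}
\end{prop}

Bounding dependence through two copies driven by the same data is a classical idea; see \cite{WS04} and, for smooth stochastic gradient algorithms, \cite{DDB20}. Steps 2 to 5 deal with the fact that in case (ii) a step need not contract, even on average.

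\paragraph{Step 0 --- localization.}
Fix a large $k$ and $i\in[k-\ell_k,k]$. All estimates below are uniform in $i$. On $[i,k]$, the ratios $\gamma_l/\gamma_k$ and $h_l/h_k$ tend to one. Write $\eta=\eta_k$ and $w=2\eta\sup K$, so that $W_l\le w$ and $\PP(W_l>0)\le Ch_k$. Let
\[
d_l=\nrm{Z_l-Z_l^{(i)}},\qquad r_l=\nrm{Y_{l+1}-Z_l}.
\]
In case (i), let $\bar r=\rho_0$. In case (ii), let $\bar r=k^\epsilon\sqrt\eta$, where $0<\epsilon<(\gamma-h)/12$; if $\gamma>1/3$ we also require $\epsilon<(3\gamma-1)/12$. Define
\[
\tau=k\wedge\inf\{l\ge i:\nrm{Z_l-m}>\bar r\text{ or }Z_l^{(i)}\notin\CB\},\qquad G=\{\tau=k\}.
\]
By Lemma~\ref{lem:moments}, \eqref{eq:zk} and Markov's inequality, $\PP(G^c)$ is negligible, and so is $\nrm{d_k\ind{G^c}}_2$. Since $Z_k^{(i)}$ is independent of $\CF_i$, the variable $\E[Z_k\mid\CF_i]-\E Z_k$ is the centered version of $\E[Z_k-Z_k^{(i)}\mid\CF_i]$. Hence
\begin{equation}\label{eq:theta}
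\theta_{i,k}\le\nrm{\E[d_k\ind G\mid\CF_i]}_2+C/k .
\end{equation}
Note also that $\nrm{d_i}_2\le C\sqrt\eta$.

\paragraph{Step 1 --- contraction, and case (i).}
Write $Z_l-Z_l^{(i)}=d_lv_l$ with $v_l$ an $\CF_l$-measurable unit vector, and put
\[
\lambda_l=\frac{W_l}{4\rho_2}\ind\CA(Y_{l+1})\left(1-\scal{v_l,D(Z_l,Y_{l+1})}^2\right).
\]
We call step $l$ an \emph{overshoot} if $r_l<W_l$. For $i\le l<\tau$,
\begin{equation}\label{eq:rec}
d_{l+1}\le(1-\lambda_l)d_l+2W_l\min(1,d_l/r_l)\ind{r_l<W_l}.
\end{equation}
Indeed, if $Y_{l+1}\in\CA$, its distances to both copies lie in $[w,2\rho_2]$, and \eqref{eq:onestep} and \eqref{eq:transv} give $d_{l+1}^2\le(1-2\lambda_l)d_l^2$. If $Y_{l+1}\notin\CA$, then $\lambda_l=0$ and \eqref{eq:rec} follows from \eqref{eq:onestep}.

By \eqref{eq:nondeg}, $\E[\lambda_l\mid\CF_l]\ge c\gamma_l$ on $\{l<\tau\}$. So the products $\Pi_j=\prod_{l=j}^{k-1}(1-\lambda_l)$ satisfy
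\begin{equation}\label{eq:Pi}
\E[\Pi_j\ind G\mid\CF_j]\le e^{-c\gamma_k(k-j)},\qquad i\le j\le k.
\end{equation}

The conditional mean of the last term in \eqref{eq:rec} is at most
\[
2\gamma_ld_l\int_{B(Z_l,w)}\nrm{y-Z_l}^{-1}\nu_l(dy).
\]
Under \hyp{4}, we can make this integral as small as we wish by decreasing $\rho_0$, which does not affect the constant in \eqref{eq:nondeg}. Then
\begin{equation}\label{eq:contr}
\E[d_{l+1}\mid\CF_l]\le(1-c\gamma_l)d_l\qquad\text{whenever both copies are in }\CB .
\end{equation}
Thus $\E[d_k\ind G\mid\CF_i]\le d_ie^{-c\gamma_k(k-i)}$, and \eqref{eq:theta} proves the proposition in case (i). From now on we are in case (ii).

\paragraph{Step 2 --- time spent near a point.}
We claim that for every $y\in B(m,2\bar r)$ and every $j\in[i,k]$,
\begin{equation}\label{eq:occ}
\E\Big[\sum_{j\le l<\tau}\ind{\nrm{Z_l-y}\le3w}\Bigm|\CF_j\Big]\le\frac{k^{4\epsilon}}{h_k}.
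\end{equation}
The reason is that every positive power of the norm is subharmonic in the plane. As $\Sigma$ has rank at least two, there is a bounded linear map $P:H\to\R^2$ with $P\Sigma P^*=I_2$. For a constant $M\ge2\nrm P$, put
\[
\chi(z)=\left(|P(z-y)|^2+M^2w^2\right)^{1/2},\qquad\psi=\chi^\epsilon .
\]
The first and third derivatives of $\psi$ are bounded by $C\chi^{\epsilon-1}$ and $C\chi^{\epsilon-3}$, with $C$ independent of $M$, $k$ and $y$. Along a step, $\chi$ changes by a factor of at most two. With $v=P(z-y)/\chi(z)$, which satisfies $|v|\le1$,
\[
\nabla^2\psi(z)[u,u]=\epsilon\chi^{\epsilon-2}\left(|Pu|^2-(2-\epsilon)\scal{v,Pu}^2\right).
\]
Take $u=D(z,y')$ and integrate with respect to $\tilde\nu_l(dy')$. By \eqref{eq:weak}, the integral of the bracket is $2-(2-\epsilon)|v|^2+o(1)\ge\epsilon/2$, uniformly for $\nrm{z-m}\le\bar r$.

For such $z$ we also have $\nrm{g_l(z)}\le C\bar r$. This follows from $\nrm{g_l(m)}\le C\sqrt\eta$, from \eqref{eq:soft} at the point $m$ with $s=\sqrt\eta$, and from the first line of \eqref{eq:parts}.

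On $\{l<\tau\}$, Taylor's formula and the bound $w\le\chi/M$ now give, with $\chi=\chi(Z_l)$,
\[
\E[\psi(Z_{l+1})-\psi(Z_l)\mid\CF_l]\ge\gamma_k\left((c-C/M)\eta\chi^{\epsilon-2}-C\bar r\chi^{\epsilon-1}\right).
\]
Fix $M$ so large that $c-C/M\ge c/2$. For large $k$, both $\chi(Z_l)$ and $\chi(Z_{l+1})$ are at most one when $l<\tau$. By Young's inequality and $\bar r^2=\eta k^{2\epsilon}$, the right side is at least $\gamma_k(c\eta\chi^{\epsilon-2}/4-Ck^{2\epsilon})$.

Sum over $j\le l<\tau$. The increments of $\psi$ add up to at most one, and $\chi\le C\eta$ when $\nrm{Z_l-y}\le3w$. Since $\gamma_k/\eta=h_k$, the left side of \eqref{eq:occ} is at most
\[
Ch_k^{-1}\eta^{-\epsilon}\left(1+\gamma_k\ell_kk^{2\epsilon}\right)\le Ch_k^{-1}k^{3\epsilon}(\ln k)^5 .
\]
This proves the claim.

\paragraph{Step 3 --- overshoots are rare.}
Let $\pi(dy)=\PP(|X-x|\le r_Kh_i,\ Y\in dy)$. By \hyp{5}, $F(r)=o(r)$ and $h_k^\beta\le C\bar r$,
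\begin{equation}\label{eq:pi}
\pi(B(m,2\bar r))\le Ch_k\bar r .
\end{equation}
An overshoot at a step $l<\tau$ requires $|X_{l+1}-x|\le r_Kh_i$, $Y_{l+1}\in B(m,2\bar r)$ and $r_l\le w$. Integrating \eqref{eq:occ} with respect to $\pi$, we find that, given $\CF_j$, the expected number of overshoots in $[j,\tau)$ is at most
\[
C\bar rk^{4\epsilon}=C\sqrt\eta\,k^{5\epsilon}\le k^{-\epsilon}.
\]
This holds for every $j$, hence also at stopping times. Let $N$ be the number of overshoots in $[i,\tau)$. Applying the bound at time $i$ and just after each overshoot, we get
\begin{equation}\label{eq:N}
\E[N\mid\CF_i]\le1,\qquad\PP(N\ge N_0\mid\CF_i)\le k^{-\epsilon N_0}\quad\text{for every integer }N_0\ge1.
\end{equation}
On $G$, iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:add}
d_k\le\Pi_id_i+2wN .
\end{equation}
With \eqref{eq:theta}, \eqref{eq:Pi} and \eqref{eq:N}, this proves \eqref{eq:F1}.

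\paragraph{Step 4 --- an observation seldom falls extremely close to the iterate.}
Now let $i=k-\ell_k$, $\ell'=\lceil(\ln k)^2/h_k\rceil\le\ell_k/2$ and $r_*=\exp(-(\ln k)^4)$. Consider the event
\[
\mathcal C=G\cap\left\{\exists\,l\in[i+\ell',k):\ W_l>0,\ r_l\le r_*\right\}.
\]
Put $\delta=k^{-2/\kappa}$ if $K$ is nowhere flat and $\delta=k^{-2}$ otherwise. Define $q_j(0)=0$ and
\[
q_j(s)=\PP(|W_j-s|\le\delta s)\quad(s>0),\qquad Q=\sup_{s>0}\sum_{j=i}^{k-1}q_j(s).
\]
For $s>0$ we have
\[
q_j(s)\le Ch_k\Leb\left\{u:K(u)\in\left[(1-\delta)s/\eta_j,(1+\delta)s/\eta_j\right]\right\}.
\]
As $\eta_j/\eta_{j+1}\ge1+c/k$, these intervals are disjoint for distinct $j$, and they do not contain $0$. Hence
\begin{equation}\label{eq:Q}
Q\le Ch_k\quad\text{for every kernel},\qquad Q\le C/k\quad\text{if $K$ is nowhere flat}.
\end{equation}
We claim that
\begin{equation}\label{eq:close}
\PP(\mathcal C\mid\CF_i)\le Q\sqrt\eta\,k^{6\epsilon}+1/k .
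\end{equation}

Since $\E[W_j\ind\CA(Y_{j+1})]\ge c\gamma_k$, $W_j\le w$ and $\PP(W_j>0)\le Ch_k$, there is $c_1>0$ such that $\PP(W_j\ge c_1\eta,\ Y_{j+1}\in\CA)\ge c_1h_k$. Let $\mathcal E$ be the event that every block of $\ell'$ consecutive steps in $[i,k)$ contains at least one step of this kind, and at most $C_1(\ln k)^2$ steps with $W_j>0$. This event is independent of $\CF_i$. For a large $C_1$, Chernoff's bound gives $\PP(\mathcal E^c)\le2ke^{-c(\ln k)^2}\le1/k$.

Suppose that $\mathcal C\cap\mathcal E$ occurs, and take $l$ as in the definition of $\mathcal C$. Let $y=Y_{l+1}$, which lies in $B(m,2\bar r)$, and let $s_j(y)=\nrm{Z_j-y}$. The iterate makes a jump of length at least $c_1\eta$ during the block $[l-\ell',l)$. So $s_j(y)\ge c_1\eta/2$ for some $j\in[l-\ell',l]$. After at most $C_1(\ln k)^2$ further moves, this distance has become
\[
s_l(y)\le r_*<\tfrac12c_1\eta\,\delta^{C_1(\ln k)^2}.
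\]
Hence some $j\in[l-\ell',l)$ satisfies $s_j(y)>0$ and $s_{j+1}(y)\le\delta s_j(y)$. At that step the iterate moves by exactly $W_j$, so the triangle inequality gives $|W_j-s_j(y)|\le\delta s_j(y)$.

We sum over the pairs $j<l\le j+\ell'$. As $(X_{l+1},Y_{l+1})$ is independent of $\CF_{j+1}$, and $W_j$ is independent of $\CF_j$,
\[
\PP(\mathcal C\cap\mathcal E\mid\CF_i)\le\ell'\int_{B(m,2\bar r)}\E\Big[\sum_{i\le j<\tau}q_j(s_j(y))\Bigm|\CF_i\Big]\pi(dy).
\]
Fix $y$. Since $q_j(s)=0$ for $s>2w$, the inner sum is at most $Q$ times the number of distinct values that $s_j(y)$ takes in $(0,2w]$ for $i\le j<\tau$. This number is at most
\[
1+\sum_{i\le j<\tau}\ind{W_j>0}\ind{s_j(y)\le3w},
\]
whose conditional mean is at most $Ck^{4\epsilon}$ by \eqref{eq:occ}. With \eqref{eq:pi}, we get $\PP(\mathcal C\cap\mathcal E\mid\CF_i)\le C(\ln k)^2\bar rQk^{4\epsilon}$, and \eqref{eq:close} follows.

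\paragraph{Step 5 --- conclusion.}
Fix an integer $N_0\ge1/\epsilon$. On $G$, all the $d_l$ are bounded by a constant. We split $G$ into three parts.

The part where $N>N_0$ has conditional probability at most $1/k$, by \eqref{eq:N}. On $\mathcal C\cap\{N\le N_0\}$, \eqref{eq:add} gives $d_k\le C\Pi_i+2wN_0$. On the rest of $G$, every overshoot at a step $l\ge i+\ell'$ has $r_l>r_*$, so that \eqref{eq:rec} gives $d_k\le C(1+2w/r_*)^{N_0}\Pi_{i+\ell'}$.

By \eqref{eq:Pi} and \eqref{eq:close},
\[
\E[d_k\ind G\mid\CF_i]\le Ce^{N_0(\ln k)^4-c(\ln k)^5}+CQ\eta^{3/2}k^{6\epsilon}+C/k .
\]
The first term is negligible. If $K$ is nowhere flat, the second is $O(1/k)$ by \eqref{eq:Q}. If $\gamma>1/3$, it is $O(k^{-(3\gamma-h)/2+6\epsilon})$, which is $o(k^{-(1-h)/2})$ by the choice of $\epsilon$. In view of \eqref{eq:theta}, this proves \eqref{eq:F2}. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

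We have $Z_k-\E Z_k=L_k+(\Delta_k-\E\Delta_k)$. Any fixed number of initial terms may be omitted from the sums below.

\paragraph{Step 1 --- the remainder is nearly deterministic.}
Since $\E[L_k\mid\CF_i]=\prod_{l=i}^{k-1}(I-\gamma_l\Gamma)L_i$, the bounds \eqref{eq:F1} and \eqref{eq:F2} hold with $L_k$ in place of $Z_k$. They therefore hold for $\theta'_{i,k}=\nrm{\E[\Delta_k\mid\CF_i]-\E\Delta_k}_2$. Write
\[
\Delta_k-\E\Delta_k=\Delta_k'+\Delta_k'',\qquad\Delta_k'=\Delta_k-\E[\Delta_k\mid\CF_{k-\ell_k}].
\]
By \eqref{eq:F2}, $\sum_{k\le n}\nrm{\Delta_k''}_2=o(\sqrt{n/h_n})$.

Next, $\nrm{\Delta_k'}_2\le\nrm{\Delta_k}_2=o(\sqrt{\eta_k})$ by Lemma~\ref{lem:lin}. The variable $\E[\Delta_k'\mid\CF_i]$ vanishes for $i\le k-\ell_k$, and its $L^2$ norm is at most $\theta'_{i,k}$ otherwise. By \eqref{eq:F1},
\[
\sum_{i\le k}\left|\E\scal{\Delta_i',\Delta_k'}\right|\le\sum_{k-\ell_k<i\le k}\nrm{\Delta'_i}_2\,\theta'_{i,k}
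\le o(\sqrt{\eta_k})\Big(\frac{\sqrt{\eta_k}}{\gamma_k}+\eta_k\ell_k\Big)=o(1/h_k).
\]
Summing over $k\le n$, we conclude that $\nrm{\sum_{k\le n}(\Delta_k-\E\Delta_k)}_2=o(\sqrt{n/h_n})$.

\paragraph{Step 2 --- the linear part.}
Here we follow \cite{PJ92}. We have $\Gamma L_k=\xi_k+(L_k-L_{k+1})/\gamma_k$ and $\nrm{L_k}_2\le C\sqrt{\eta_k}$. Summation by parts gives
\[
\Big\|\sum_{k\le n}(\Gamma L_k-\xi_k)\Big\|_2\le C+C\frac{\sqrt{\eta_n}}{\gamma_n}+C\sum_{k\le n}\frac{\sqrt{\eta_k}}{k\gamma_k}\le Cn^{(\gamma+h)/2}=o\left(\sqrt{n/h_n}\right).
\]
Together with Step 1, this is \eqref{eq:linrep}.

By \eqref{eq:cov} and $\sum_{k\le n}h_k^{-1}\sim n/((1+h)h_n)$, the covariance of $\sqrt{h_n/n}\sum_{k\le n}\xi_k$ tends to $\Sigma/(1+h)$ in trace norm. This gives the limit of the second moments, and also tightness in $H$. The summands are independent, centered and bounded by $C(nh_n)^{-1/2}\to0$. Lindeberg's theorem, applied to each linear functional, identifies the limit as $\mathcal N(0,\Sigma/(1+h))$. \qed

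\subsection{Proof of Theorem \ref{thm:bias} and Corollary \ref{cor:m}}

Put
\[
t_k=Z_k-m,\qquad b_k=\E t_k,\qquad s_k=h_k^\beta+\sqrt{\eta_k},\qquad\omega_k=h_k^\beta+\eta_k^{(1+a)/2}.
\]
All the $L^q$ norms of $t_k$ are $O(s_k)$ by Proposition~\ref{prop:as}, and $s_k^{1+a}\le C\omega_k$. Let $\Gamma_k=\int_{R_y>s_k}J(m,y)\nu_k(dy)$. By \eqref{eq:weak}, \hyp{1} and the first line of \eqref{eq:parts}, $\Gamma_k\to\Gamma$ in operator norm.

\paragraph{Step 1 --- the mean gradient.}
We show that
\begin{equation}\label{eq:meangrad}
\E g_k(Z_k)=g_k(m)+\Gamma_kb_k+\eta_kB_2+o(\omega_k).
\end{equation}
The difference $\E g_k(Z_k)-g_k(m)-\Gamma_kb_k$ is the integral with respect to $\nu_k(dy)$ of
\[
\E\left[D(m,y)-D(m+t_k,y)-\ind{R_y>s_k}J(m,y)t_k\right].
\]
By \eqref{eq:taylor}, this integrand has norm at most $Cs_k^2/\max(R_y,s_k)^2$. Fix $\rho>0$. By \eqref{eq:parts}, the region $R_y\le\rho$ contributes at most $C\mathcal I(\rho)\omega_k+o(\omega_k)$. The region $R_y>\rho$ contributes
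\begin{equation}\label{eq:quad}
\int_{R_y>\rho}\E\,\Theta(m,y,t_k)\,\nu_k(dy)+O(s_k^3),
\end{equation}
which is $O(s_k^2)$. If $a<1$ or $h(1+2\beta)<\gamma$, then $\eta_k\le s_k^2=o(\omega_k)$, and \eqref{eq:meangrad} follows by letting $\rho\to0$.

In the remaining case, Lemma~\ref{lem:lin} and \eqref{eq:zk} give $\nrm{t_k-L_k}_2\le Ch_k^\beta+o(\sqrt{\eta_k})$. Hence $\E[t_k\otimes t_k]=\eta_k\Lambda+o(\omega_k)$ in trace norm. As $\Theta(m,y,t)$ is linear in $t\otimes t$, \eqref{eq:weak} shows that \eqref{eq:quad} equals $\eta_kB_2^\rho+o(\omega_k)$, where $B_2^\rho$ is defined like $B_2$ with the extra factor $\ind{R>\rho}$. Letting $\rho\to0$ gives \eqref{eq:meangrad} again.

\paragraph{Step 2 --- averaging.}
We have $b_{k+1}=b_k-\gamma_k\E g_k(Z_k)$. By \eqref{eq:meangrad} and Chung's lemma, $\nrm{b_k}=O(\omega_k)$. We may therefore replace $\Gamma_k$ by $\Gamma$ in \eqref{eq:meangrad}, which gives
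\[
\Gamma b_k=\frac{b_k-b_{k+1}}{\gamma_k}-g_k(m)-\eta_kB_2+o(\omega_k).
\]
The sequence $\omega_k$ is of exact order $k^{-s}$ for some $s\le\gamma-h<1$. Summation by parts shows that the first terms on the right add up to $O(1+\omega_n/\gamma_n+\sum_{k\le n}\omega_k/(k\gamma_k))=o(n\omega_n)$. Since $\sum_{k\le n}\eta_k\sim n\eta_n/(1-\gamma+h)$, Theorem~\ref{thm:bias} follows.

\paragraph{Step 3 --- the corollary.}
Condition \eqref{eq:centering} says exactly that $\sqrt{nh_n}\,\omega_n$ is bounded. It implies $h(1+2\beta)\ge1>\gamma$ and $\gamma\ge(1+h)/2>1/3$, so case (ii) of Theorem~\ref{thm:clt} applies. Theorem~\ref{thm:bias} gives $\sqrt{nh_n}(\E\Zbar_n-m)\to b$, which proves the first part.

For the second part, $n^{-1}\sum_{k\le n}g_k(m)$ equals $h_n^\beta B_1/(1-\beta h)+o(h_n^\beta)$ if $\beta h<1$, and is $o(\eta_n)$ if $\beta h\ge1$. In both cases linear independence gives $\nrm{\E\Zbar_n-m}\ge c\omega_n$ for large $n$. Now $\sqrt{nh_n}\,\omega_n\to\infty$, while $\sqrt{nh_n}(\Zbar_n-\E\Zbar_n)$ is tight by case (i) of Theorem~\ref{thm:clt}. \qed

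\subsection{Proof of Propositions \ref{prop:sym} and \ref{prop:sharp}}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Assumption \hyp{4} holds, so by Theorem~\ref{thm:clt} it is enough to show that $\nrm{\E Z_k-m}=O(h_k^\beta)$. Write $Y_k=f(X_k)+\zeta_k$ and $Y_k^0=m+\zeta_k$. Let $Z^0$ be the algorithm started at $m$ and run on the data $(X_k,Y_k^0)$, which also satisfy \hyp{1}--\hyp{4}. By symmetry, $\E Z_k^0=m$. Put $d_k=\nrm{Z_k-Z_k^0}$.

By \eqref{eq:mono}, replacing $Y_{k+1}$ by $Y^0_{k+1}$ in the update of $Z_k$ changes the result by at most
\[
2W_k\nrm{f(X_{k+1})-m}\,/\,\nrm{Y^0_{k+1}-Z_k},
\]
whose conditional mean is $O(\gamma_kh_k^\beta)$. After this replacement, \eqref{eq:contr} applies whenever both iterates are in a small fixed ball around $m$. The complementary event makes a negligible contribution, by Lemma~\ref{lem:moments}. Thus $\E d_{k+1}\le(1-c\gamma_k)\E d_k+C\gamma_kh_k^\beta$, and Chung's lemma gives $\E d_k=O(h_k^\beta)$.
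\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $s\in(a,1)$ with $(1+s)(\gamma-h)<1-h$. Let $\mu^+$ be the law on the segment $[0,e_1]$ with $\mu^+(B(0,r))=r^{1+s}$ for $r\le1$, and let $Y$ have the law $\frac14(\mu^++\delta_{-e_1}+\delta_{e_2}+\delta_{-e_2})$. Then $m=0$, $\Phi_t(m)=0$ and $z_k=0$. Assumptions \hyp{1} and \hyp{5} hold for every $\beta$, so case (ii) of Theorem~\ref{thm:clt} applies. It remains to show that $\sqrt{nh_n}\nrm{\E\Zbar_n}\to\infty$.

Let $p_k=\nu_k(\R^2)\to p(x)$. Applying \eqref{eq:taylor} to the three atoms, we get for $t=(t_1,t_2)$
\[
\scal{g_k(t),e_1}=\frac{p_k}4\left(2t_1+O(\nrm t^2)+\int\left(1-\scal{D(t,y),e_1}\right)\mu^+(dy)\right).
\]
The integrand is nonnegative, and it is at least $t_2^2/(8\nrm t^2)$ when $\nrm y\le\nrm t$. So the integral is at least $t_2^2\nrm t^{s-1}/8$ for $0<\nrm t\le1$.

By Lemmas~\ref{lem:lin} and~\ref{lem:moments}, $\E\scal{Z_k,e_2}^2\sim\Lambda_{22}\eta_k$ with $\Lambda_{22}>0$, and $\E\nrm{Z_k}^4\le C\eta_k^2$. Hence $\E[\scal{Z_k,e_2}^2\ind{\nrm{Z_k}\le M\sqrt{\eta_k}}]\ge c\eta_k$ for a large constant $M$. It follows that $u_k=-\E\scal{Z_k,e_1}$ satisfies, for large $k$,
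\[
u_{k+1}\ge(1-\gamma_kp_k/2)u_k+c\gamma_k\eta_k^{(1+s)/2}.
\]
For a small $c'>0$, the sequence $v_k=u_k-c'\eta_k^{(1+s)/2}$ then satisfies $v_{k+1}\ge(1-\gamma_kp_k/2)v_k$, so its negative part is negligible. Therefore $\nrm{\E\Zbar_n}\ge c\eta_n^{(1+s)/2}$ for large $n$, and $\sqrt{nh_n}\,\eta_n^{(1+s)/2}\to\infty$ by the choice of $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[arXiv:2407.10955(2024)]{ROOT24}
arXiv:2407.10955 (2024). Enhancing stochastic optimization for statistical efficiency using ROOT-SGD with diminishing stepsize. Preprint.

\bibitem[Cardot et~al.(2017)]{CCG17}
Cardot, H., C\'enac, P., and Godichon-Baggioni, A. (2017). Online estimation of the geometric median in Hilbert spaces: nonasymptotic confidence balls. \emph{Ann. Statist.}, 45:591--614.

\bibitem[Cardot et~al.(2012)]{CCZ12}
Cardot, H., C\'enac, P., and Zitt, P.-A. (2012). Recursive estimation of the conditional geometric median in Hilbert spaces. arXiv:1204.3213.

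\bibitem[Cardot et~al.(2013)]{CCZ13}
Cardot, H., C\'enac, P., and Zitt, P.-A. (2013). Efficient and fast estimation of the geometric median in Hilbert spaces with an averaged stochastic gradient algorithm. \emph{Bernoulli}, 19:18--43.

\bibitem[Chung(1954)]{Chu54}
Chung, K.~L. (1954). On a stochastic approximation method. \emph{Ann. Math. Statist.}, 25:463--483.

\bibitem[Dieuleveut et~al.(2020)]{DDB20}
Dieuleveut, A., Durmus, A., and Bach, F. (2020). Bridging the gap between constant step size stochastic gradient descent and Markov chains. \emph{Ann. Statist.}, 48:1348--1382.

\bibitem[Dunkl and Williams(1964)]{DW64}
Dunkl, C.~F. and Williams, K.~S. (1964). A simple norm inequality. \emph{Amer. Math. Monthly}, 71:53--54.

\bibitem[Gadat and Panloup(2023)]{GP23}
Gadat, S. and Panloup, F. (2023). Optimal non-asymptotic analysis of the Ruppert--Polyak averaging stochastic algorithm. \emph{Stochastic Process. Appl.}, 156:312--348.

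\bibitem[Godichon-Baggioni(2016)]{God16}
Godichon-Baggioni, A. (2016). Estimating the geometric median in Hilbert spaces with stochastic gradient algorithms: $L^p$ and almost sure rates of convergence. \emph{J. Multivariate Anal.}, 146:209--222.

\bibitem[Kemperman(1987)]{Kem87}
Kemperman, J. H.~B. (1987). The median of a finite measure on a Banach space. In \emph{Statistical Data Analysis Based on the $L_1$-Norm and Related Methods}, pages 217--230. North-Holland.

\bibitem[Lauand and Meyn(2024)]{LM24}
Lauand, C.~K. and Meyn, S. (2024). Revisiting step-size assumptions in stochastic approximation. arXiv:2405.17834.

\bibitem[Mokkadem et~al.(2009)]{MPS09}
Mokkadem, A., Pelletier, M., and Slaoui, Y. (2009). Revisiting R\'ev\'esz's stochastic approximation method for the estimation of a regression function. \emph{ALEA}, 6:63--114.

\bibitem[Polyak and Juditsky(1992)]{PJ92}
Polyak, B.~T. and Juditsky, A.~B. (1992). Acceleration of stochastic approximation by averaging. \emph{SIAM J. Control Optim.}, 30:838--855.

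\bibitem[Romon(2022)]{Rom22}
Romon, G. (2022). Statistical properties of approximate geometric quantiles in infinite-dimensional Banach spaces. arXiv:2211.00035.

\bibitem[Wei et~al.(2026)]{WLWW26}
Wei, Z., Li, J., Wang, L., and Wu, W.~B. (2026). Finite-sample distribution theory and efficient large-scale inference for online quantile regression. arXiv:2610.05869.

\bibitem[Wu and Shao(2004)]{WS04}
Wu, W.~B. and Shao, X. (2004). Limit theorems for iterated random functions. \emph{J. Appl. Probab.}, 41:425--436.

\end{thebibliography}

\end{document}
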